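\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\vol}{vol}

\title{Classicality of overconvergent modular forms\\ by pointwise continuation}
\author{Claude}
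\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
On donne une démonstration courte du théorème de classicité de Bijakowski. La forme
surconvergente est prolongée par zéro, puis on lui applique point par point les itérés d'un
opérateur de Hecke. Une seule estimation entraîne la convergence et l'analyticité de la limite.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof of Bijakowski's classicality theorem for PEL Shimura varieties. We extend
the overconvergent form by zero and iterate a Hecke operator point by point. A single estimate
shows both that the iterates converge and that their limit is analytic. The same argument covers
types (A) and (C), any ramification, and any depth of level at $p$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

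A classicality theorem uses the Hecke eigenvalues at $p$ to recognise algebraic modular forms
among overconvergent ones. The model for such statements is due to Coleman (\cite{Co}).

\begin{bigtheo}
On the modular curve, an overconvergent $U_p$-eigenform of integer weight $k$ is classical as soon
as its eigenvalue has valuation less than $k-1$.
\end{bigtheo}

Where Coleman used cohomology, Buzzard (\cite{Bu}) and Kassaei (\cite{Ka}) used the eigenvalue
equation to continue the form to the whole curve. Their method was carried to Siegel varieties by
Pilloni (\cite{Pi}), and to unramified PEL varieties of types (A) and (C) by Bijakowski, Pilloni
and Stroh (\cite{BPS}). Bijakowski (\cite{Bi}) then allowed ramification and deeper level at $p$.
We give a short proof of his theorem, in the following form. The notation is explained in
Section~\ref{moduli}.

\begin{bigtheo}[Theorem \ref{main}]
Consider a PEL Shimura variety of type (C), or of type (A) with non-empty ordinary locus, whose
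algebra splits at the places above $p$. The level at $p$ may be Iwahori or of type
$\Gamma_1(p^m)$, with any nebentypus. An overconvergent form of weight $\kappa$, with eigenvalues
$\alpha_i$ for the Hecke operators at the primes $\pi_i$ above $p$, is classical provided that for
all $i$
\begin{align*}
d_i\,\frac{g(g+1)}{2}+e_i\,v(\alpha_i)&<\min_{\tau\in\Sigma_i}k_{g,\tau}
 &&\text{in type (C),}\\
d_i\,a_ib_i+e_i\,v(\alpha_i)&<\min_{\tau\in\Sigma_i}\,(k_{a_i,\tau}+l_{b_i,\tau})
 &&\text{in type (A).}
\end{align*}
\end{bigtheo}

This contains the three classicality theorems of \cite{Bi}. In type (C) the inequality is the same.
In type (A) it is less restrictive at ramified primes (Remark~\ref{compare}).

To describe the proof, suppose there is one prime above $p$, and put $\Phi=\alpha^{-1}U$. The value
of $\Phi^N\varphi$ at a point is a sum over chains of $N$ isogenies, which makes sense for any
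set-theoretic section $\varphi$. We prove that a chain \emph{ending} outside a given neighbourhood
of the multiplicative locus contributes $O(\theta^N)$, with $\theta<1$, wherever it starts. We use
this estimate twice. First, if we extend the form by zero, its iterates under $\Phi$ converge
uniformly to a set-theoretic section $\tilde f$. Second, the equation $\tilde f=\Phi^N\tilde f$
shows that near each point of the Berkovich space, $\tilde f$ is within $O(\theta^N)$ of an
analytic section. This forces $\tilde f$ to be analytic.

In \cite{Bi} the form is first continued up to a critical value of the degree. This requires a
strict increase of degrees, proved with truncated Barsotti--Tate groups and made uniform on
compactified correspondences. The remaining region is then stratified, for each $N$, so as to split
$U^N$ into good and bad parts (\cite[Théorème 4.4.1]{BPS}). The strata are thickened, and the series
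built on them are glued modulo powers of $p$. Type (A) needs partial degrees and three separate
cases, and deeper level needs a further reduction. All these steps disappear here. The other
approach in this generality is the higher Coleman theory of Boxer and Pilloni (\cite{BP}). It gives
much more than we do, including all cohomological degrees and sharper bounds for cusp forms, but it
rests on the period map of the infinite level Shimura variety, cohomology with supports and slope
decompositions. We use the Hodge--Tate map of one abelian variety at a time, and no coherent
cohomology.

Several ideas are borrowed. Our iterates are, point by point, Kassaei's series. The use of Fargues'
degree goes back to \cite{Pi}. We follow \cite{Bi} in taking norms from the Siegel variety, treating
one prime at a time, and crossing the boundary by boundedness. Reading Hecke dynamics and slope
bounds on the Hodge--Tate filtration is an idea of \cite{Sc} and \cite{BP}. Finally, we need two
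general facts that are known. Proposition~\ref{ht} is due to Fontaine and Fargues (\cite{Fo},
\cite[Théorème II.1.1]{Fa2}). Proposition~\ref{approx} is a form of Kassaei's gluing lemma, which he
deduced from a cohomological theorem of Bartenwerfer (\cite{Ba}); its Berkovich version is due to
Xie (\cite{Xi}). We include short direct proofs of both, and use no lemma of \cite{Bi}, \cite{BPS} or
\cite{BP}.

Sections~\ref{moduli} and~\ref{integral} set up the objects in the statement, for both types and all
levels at once. Section~\ref{iterates} proves the estimate, and Section~\ref{classicality} the
theorem. The appendix proves the two general facts.

\section{Moduli space and modular forms}\label{moduli}

The objects are those of \cite{Bi}. We normalise $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. The base field
$K$ is a finite extension of $\Qp$, large enough to contain the reflex field and all the embeddings,
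character values and eigenvalues below. Analytic spaces are Berkovich spaces, and affinoids are
strict. Recall that classical points are dense in them.

\subsection{Shimura data}

Fix a PEL datum of type (A) or (C) (\cite{Ko}), with simple algebra $B$, involution $\star$ and order
$O_B$. Let $F$ be the centre of $B$ and $F_0$ the subfield fixed by $\star$, so that $F=F_0$ in type
(C) and $[F:F_0]=2$ in type (A). We assume that
$O_B\otimes\Zp\simeq \mathrm{M}_n(O_F\otimes\Zp)$ and that the lattice of the datum is self-dual at
$p$.

Let $\pi_1,\dots,\pi_h$ be the primes of $F_0$ above $p$, with ramification indices $e_i$, residue
degrees $f_i$ and local degrees $d_i=e_if_i$. Let $\Sigma_i$ be the set of embeddings
$\tau:F_0\to K$ above $\pi_i$. Choose a prime $\pp_i$ of $F$ above $\pi_i$, and a totally positive
$\xi_i\in O_{F_0}$ which is a uniformiser at $\pi_i$ and a unit at the other $\pi_j$.

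The letter $\sigma$ denotes an embedding $F\to K$, and $\bar\sigma=\sigma\circ\star$. The datum
prescribes the dimension $na_\sigma$ of the $\sigma$-eigenspace $(\Lie A)_\sigma$ for the abelian
varieties $A$ to be parametrised. In type (C) all $a_\sigma$ equal one integer $g$. In type (A) we
assume that the ordinary locus is not empty. The Lie algebra of an ordinary $A$ is that of a formal
torus, so it comes by extension of scalars from a projective $O_F\otimes\Zp$-module. Hence
$a_\sigma$ depends only on the prime of $F$ induced by $\sigma$. We put
$(a_i,b_i)=(a_\sigma,a_{\bar\sigma})$ for $\sigma$ above $\pp_i$.

\subsection{Shimura variety}

Fix integers $m_i\geq1$. Let $X$ be the smooth $K$-variety parametrising abelian varieties $A$ with
an $O_B$-action of the prescribed signature, a compatible polarisation $\lambda$ of degree prime to
$p$, a sufficiently small level structure away from $p$, and, for each $i$, a flag of $O_B$-stable
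direct summands of $A[\pi_i^{m_i}]$ of the following kind. Orthogonality in $A[\pi_i^r]$ refers to the
polarisation $\xi_i^r\lambda$.
\begin{itemize}
\item If $\pi_i$ does not split in $F$, it is a complete isotropic flag. We call $H_i$ its last
member, which is Lagrangian.
\item If $\pi_i$ splits, it is a complete flag in $A[\pp_i^{m_i}]$. We call $H_i$ the sum of its
$a_i$-th member and of the orthogonal of that member in $A[\bar\pp_i^{\,m_i}]$.
\end{itemize}
In both cases $H_i$ is a Lagrangian direct summand of $A[\pi_i^{m_i}]$, whose rank at the prime
induced by $\sigma$ is $na_\sigma$. In particular $\xi_iH_i=H_i[\pi_i^{m_i-1}]$. Iwahori level is the
case $m_i=1$.

Let $X'\to X$ be the finite étale Galois cover parametrising bases adapted to the flags. This is the
variety with level of type $\Gamma_1$. We fix smooth toroidal compactifications
$\overline{X}{}'\to\overline X$ over $K$, for sufficiently fine cone decompositions (\cite{Pin}). The
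universal abelian scheme extends to a semi-abelian scheme over them.

\subsection{Modular forms}

Let $E_{jk}$ be the elementary matrices of $O_B\otimes\Zp$. Put
$\mathfrak t_\sigma=E_{11}(\Lie A)_\sigma$, and let $\omega_\sigma$ be its dual, a vector bundle of rank
$a_\sigma$. A weight $\kappa$ is a family of integers
$(k_{1,\sigma}\geq\dots\geq k_{a_\sigma,\sigma})_\sigma$. Write $k_\sigma=k_{a_\sigma,\sigma}$, which may
be negative. The sheaf of forms of weight $\kappa$ is
\begin{equation}\label{schur}
\omega^\kappa=\bigotimes_\sigma \mathbb S_\sigma(\omega_\sigma)\otimes(\det\omega_\sigma)^{k_\sigma},
\end{equation}
where $\mathbb S_\sigma$ is the Schur functor of the partition $(k_{j,\sigma}-k_\sigma)_j$, a
subfunctor of a tensor power. We set
\[
w_\tau=\sum_{\sigma|_{F_0}=\tau}k_\sigma,\qquad w_i=\min_{\tau\in\Sigma_i}w_\tau .
\]
In the notation of \cite{Bi}, used in the introduction, $w_\tau$ is $k_{g,\tau}$ in type (C) and
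$k_{a_i,\tau}+l_{b_i,\tau}$ in type (A).

A nebentypus is a character $\chi$ of the diagonal quotient of the Galois group of $X'/X$. A section
of $\mathcal E=\omega^\kappa(\chi)$ over an open subset of $\overline X$ or $\overline X^\an$ is a
section of $\omega^\kappa$ over its preimage in $\overline X{}'$ which transforms by $\chi$. The
\emph{classical forms} are the elements of $H^0(\overline X,\mathcal E)$.

\begin{defi}
A \emph{pointwise section} of $\mathcal E$ over $\Omega\subset X^\an$ assigns to each
$\overline K$-point $x$ of $\Omega$ an element of the fibre $\mathcal E_x$, compatibly with
$\mathrm{Gal}(\overline K/K)$. No regularity is required.
\end{defi}

\subsection{Hecke operators}

Let $\mathcal C_i$ parametrise the pairs $(x,L)$, where $x\in X$ and $L$ is an $O_B$-stable Lagrangian
complement of $H_i[\pi_i]$ in $A[\pi_i]$. Let $q:A\to A/L$ be the quotient map. There are two finite
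étale maps $p_1,p_2:\mathcal C_i\to X$. The first forgets $L$. The second gives $A/L$, with the
polarisation descended from $\xi_i\lambda$ and the subgroups $q(H_j)$. The flags are transported by
$q$, except that for split $\pi_i$ the part of the $i$-th flag beyond $H_i$ is transported by the
isomorphism $\xi_iq^{-1}:(A/L)[\pi_i^{m_i}]/q(H_i)\to A[\pi_i^{m_i}]/H_i$.

This identifies the graded pieces of the flags at both ends. Together with the pull-back of
differentials, it gives $q^*:p_2^*\mathcal E\to p_1^*\mathcal E$.

\begin{defi}
Put $\nu_i=f_ig(g+1)/2$ in type (C) and $\nu_i=f_ia_ib_i$ in type (A). For a pointwise section
$\varphi$, set
\[
(U_i\varphi)(x)=p^{-\nu_i}\sum_L q^*\varphi\bigl(p_2(x,L)\bigr).
\]
\end{defi}

On analytic sections the sum is the trace of $p_1$, so $U_i$ is the usual operator $U_{\pi_i}$. The
$U_i$ commute: for $i\neq j$, both $U_iU_j$ and $U_jU_i$ are sums over the quotients by
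$L_i\oplus L_j$.

\section{Integral structures}\label{integral}

\subsection{Norms}\label{norms}

An abelian variety $A$ over $\overline K$ has a functorial semi-abelian model over the integers of a
finite extension of $K$ (\cite[I.2.6, I.2.7]{FC}). Let $\hat A$ be the formal group of this model; it
is $p$-divisible. The lattice $\Lie\hat A$ defines a norm on $\Lie A$, for which every homomorphism
has norm at most $1$. Subspaces, quotients, duals, tensor products and determinants receive the
induced norms. Thus \eqref{schur} gives a norm on the fibres of $\omega^\kappa$. It also gives one on
$\mathcal E_x$, computed at any point of $X'$ above $x$. We write $\|\varphi\|$ for the supremum norm
of a pointwise section.

These norms vary continuously. Indeed, the map from $X$ to a Siegel variety classifying $A$ extends
to toroidal compactifications (\cite[12.4]{Pin}). The compactified Siegel variety has a proper model
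over $\Zp$ carrying a semi-abelian scheme (\cite{FC}, \cite{La}), and our norm is pulled back from the
Lie algebra of that scheme. So it extends continuously to the compact space $\overline X^\an$. In
particular, on an affinoid of $\overline X^\an$ where $\omega^\kappa$ has a basis, the norm is
equivalent to the maximum of the coordinates. The same applies to $A/H_i$ and $A/\xi_iH_i$, which also
carry polarisations of degree prime to $p$.

The next two propositions are proved in the appendix. Fix a generator of $\Zp(1)$, and give
$T_pA\otimes\Cp$ the norm defined by the Tate module $T_pA$.

\begin{prop}\label{ht}
For abelian varieties $A$ over $\overline K$ there is a functorial linear map
$\HT:\Lie A\otimes\Cp\to T_pA\otimes\Cp$ such that $p^{-1}|u|\leq|\HT(u)|\leq|u|$ for all $u$. Its
image is Lagrangian for the Weil pairing of any polarisation.
\end{prop}

\begin{defi}
A pointwise section $\varphi$ over $\Omega$ is \emph{locally approximable} if, for every
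$\eta>0$, every Berkovich point of $\Omega$ has a neighbourhood carrying an analytic section $s$ with
$\|\varphi-s\|\leq\eta$ on that neighbourhood. The neighbourhood may depend on $\eta$.
\end{defi}

\begin{prop}\label{approx}
A locally approximable section of $\mathcal E$ over an open subset of $X^\an$ is analytic.
\end{prop}

\begin{rema}\label{split}
Local approximations will come from the following observation. Let $Z\to Y$ be a finite morphism of
Hausdorff analytic spaces, and fix an open cover of $Z$. Then each point of $Y$ has an open
neighbourhood $\mathcal W$ whose preimage is a finite disjoint union of open sets, each contained in a
member of the cover. To see this, separate the finitely many points of the fibre by small open sets,
and use that the morphism is closed. Each piece is again finite over $\mathcal W$.
\end{rema}

We also use the Riemann extension theorem.

\begin{theo}[\cite{Lu}]\label{riemann}
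On a smooth rigid space, a bounded analytic function on the complement of a nowhere dense Zariski
closed subset extends uniquely to the whole space.
\end{theo}

\subsection{Degree function}

If $O_F$ acts on $A$, then $\hat A=\prod_{\pp\mid p}\hat A_\pp$. For an $O_F$-linear isogeny $q$ with
kernel $G$, let $\deg_iq=\deg_iG\geq0$ be the valuation of the determinant of $q$ on the lattices
$\Lie\hat A_{\pp_i}$. It is additive under composition, and it vanishes if $G$ has no
$\pp_i$-torsion.

\begin{lemm}\label{fargues}
If an $O_F$-linear isogeny $q$ is injective on a finite $O_F$-stable subgroup $G$, then
$\deg_iG\leq\deg_iq(G)$.
\end{lemm}

\begin{proof}
Fargues' degree of a finite flat group scheme $\mathcal G$ is the valuation of the Fitting ideal of
$\omega_{\mathcal G}$. It is non-negative, additive in exact sequences, and does not decrease along a
morphism which is an isomorphism on generic fibres (\cite[\S3]{Fa}). Now $\deg_iG$ is the degree of
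the kernel $\mathcal G$ of $\hat A_{\pp_i}\to(\widehat{A/G})_{\pp_i}$. Define $\mathcal G'$ likewise
for $q(G)$. The map $\mathcal G\to\mathcal G'$ is generically injective, and it suffices to factor it
through the schematic closure of its image.
\end{proof}

\begin{defi}
For $x\in X(\overline K)$, put
\[
\delta_i(x)=\deg_i\bigl(\xi_i:A/H_i\to A/\xi_iH_i\bigr)=\deg_iA[\pi_i]-\deg_i(H_i/\xi_iH_i).
\]
\end{defi}

The term $\deg_iA[\pi_i]$ is constant. Up to a factor $n$ or $2n$, the function $\delta_i$ is the
amount by which the function $\mathrm{Deg}_i$ of \cite{Bi} falls short of its maximum. Isogenies
extend to the semi-abelian schemes over $\overline X$ (\cite[I.2.7]{FC}), so by \S\ref{norms} each
$\delta_i$ extends to a continuous function on $\overline X^\an$.

\begin{defi}
The \emph{multiplicative locus} is the subset of $\overline X^\an$ where all the $\delta_i$ vanish. An
\emph{overconvergent form} is a germ of analytic section of $\mathcal E$ along this locus.
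\end{defi}

Berkovich neighbourhoods correspond to strict neighbourhoods, so this is the definition of \cite{Bi}.
By compactness, an overconvergent form is defined and bounded on
$\{\delta_1<\eps,\dots,\delta_h<\eps\}$ for all small $\eps>0$.

If $a_ib_i=0$ in type (A), then $\delta_i$ is identically zero and there is nothing to continue in
the direction $i$. Such indices need no hypothesis, and we omit them from now on.

\begin{prop}\label{decrease}
Let $y=p_2(x,L)$ with $(x,L)\in\mathcal C_i(\overline K)$. Then
\[
\delta_i(y)\leq\delta_i(x),\qquad \deg_iL\leq\delta_i(x),\qquad
\delta_j(y)=\delta_j(x)\quad(j\neq i).
\]
\end{prop}

\begin{proof}
The group $H_i/\xi_iH_i$ at $x$ maps isomorphically onto the corresponding group at $y$. The group $L$
maps injectively into the kernel of $\xi_i:A/H_i\to A/\xi_iH_i$. Lemma~\ref{fargues} therefore gives
both inequalities. For $j\neq i$, dividing by $L$ does not change the $\pp_j$-part of any of the formal
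groups involved.
\end{proof}

By density, the first and last relations hold at all points of $\mathcal C_i^\an$.

\section{Iterates of the Hecke operators}\label{iterates}

In this section $i$ is fixed, and we drop it from $\pi_i,\xi_i,m_i,H_i,\delta_i$ and $\deg_i$. Put
$\rho=p^{-1/e_i}$, so that $|\sigma(\xi)|=\rho$ for $\sigma$ above $\pi$.

\subsection{Paths}

A \emph{path} of length $N$ is a sequence of points $(x_r,L_r)\in\mathcal C_i(\overline K)$, for
$0\leq r<N$, with $x_{r+1}=p_2(x_r,L_r)$. It gives isogenies $A_0\to\dots\to A_N$, whose composite we
call $q$. Then
\begin{equation}\label{sum}
(U_i^N\varphi)(x_0)=p^{-N\nu_i}\sum_{\text{paths from }x_0}q^*\varphi(x_N).
\end{equation}
We write $\ll$ and $\asymp$ for inequality and equality up to bounded positive factors which
\emph{depend neither on the path nor on $N$}.

Fix a path. The $\pi$-parts of the Tate modules of the $A_r$ form a chain of lattices
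$T_0\subset\dots\subset T_N$ in $V=T_0[1/p]$, with $\xi T_{r+1}\subset T_r$.

\begin{lemm}\label{lattices}
There is a decomposition $T_0=T'\oplus T''$ of $O_F\otimes\Zp$-modules such that, for $0\leq r\leq N$,
\[
T_r=T'\oplus\xi^{-r}T'',\qquad H(x_r)=\xi^{-m}T'/T'.
\]
Moreover $\deg(A_r\to A_{r+1})\geq\delta(x_N)$ for $0\leq r\leq N-m$.
\end{lemm}

\begin{proof}
Lift $H(x_0)$ to a direct summand $T'$ of $T_0$, not necessarily isotropic, and put $V'=T'[1/p]$. Each
$T_{r+1}/T_r$ is a complement of $H(x_r)[\pi]$ in $\xi^{-1}T_r/T_r$. By induction on $r$ we get
\[
T_r\cap V'=T',\qquad T_r+V'=\xi^{-r}T_0+V',\qquad H(x_r)=\xi^{-m}T'/T'.
\]
Choose $T''$ with $T_N=T'\oplus\xi^{-N}T''$. Then $T'\oplus\xi^{-r}T''$ is contained in $T_r$, and has
the same intersection with $V'$ and the same image modulo $V'$. So it equals $T_r$.

The quotients of $A_{r+m}$ by $H$ and by $\xi H$ therefore correspond to the lattices $\xi^{-m}T_r$ and
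$\xi^{1-m}T_{r+1}$. Up to isogenies of degree prime to $p$, the isogeny defining $\delta(x_{r+m})$ is
thus $A_r\to A_{r+1}$. Finally $\delta(x_{r+m})\geq\delta(x_N)$ by Proposition~\ref{decrease}.
\end{proof}

Let $|\cdot|_r$ be the norm on $V\otimes\Cp$ defined by $T_r$, and decompose
$V\otimes\Cp=\bigoplus_\sigma V_\sigma$ under $F$, with $\sigma$ running over the embeddings above
$\pi$. The projectors are fixed elements of $F\otimes\Cp$. Hence their norms, for every $|\cdot|_r$, are
at most a constant $c\geq1$ depending only on $F$. If $u=u'+u''\in V_\sigma$ is decomposed along
$T'\oplus T''$, then
\begin{equation}\label{key}
|u|_r=\max\bigl(|u'|_0,\ \rho^r|u''|_0\bigr)=\max\bigl(|u|_N,\ \rho^r|u|_0\bigr).
\end{equation}
By functoriality, $\HT$ maps $(\Lie A_r)_\sigma\otimes\Cp$ onto a subspace $W_\sigma\subset V_\sigma$
independent of $r$. By Proposition~\ref{ht}, it identifies the norm on the Lie algebra with
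$|\cdot|_r$ up to a factor at most $p$.

\subsection{Norm of the Hecke operators}

Put $D_\sigma=|\det(q:\mathfrak t_\sigma(A_0)\to\mathfrak t_\sigma(A_N))|$, a number in $(0,1]$.

\begin{lemm}\label{contract}
Fix $\eps>0$. If $\delta(x_N)\geq\eps$, then $D_\sigma\ll\rho^N$ for some $\sigma$ above $\pi$.
\end{lemm}

\begin{proof}
Put $c_1=\dim A\cdot\log_p(pc)$, and fix an integer $J$ with $(J-m+1)\eps>c_1$. We may assume
$N\geq J$; set $r=N-J$.

Suppose that $|\cdot|_r=|\cdot|_N$ on every $W_\sigma$. Then, on the $\pi$-parts, the inverse of
$\Lie A_r\to\Lie A_N$ has norm at most $pc$, so $\deg(A_r\to A_N)\leq c_1$. But Lemma~\ref{lattices}
gives $\deg(A_r\to A_N)\geq(J-m+1)\eps$, a contradiction.

So some $W_\sigma$ contains a vector with $|u|_r\neq|u|_N$, and \eqref{key} gives
$|u|_N<\rho^{N-J}|u|_0$. Its preimage $t\neq0$ in $(\Lie A_0)_\sigma\otimes\Cp$ satisfies
$|qt|\ll\rho^N|t|$. Replacing $t$ by a vector $E_{1j}t$ of the same norm, we may take $t$ in
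$\mathfrak t_\sigma(A_0)\otimes\Cp$. Complete $t$ to an orthogonal basis. Since $q$ does not increase
the norms of the other basis vectors, $D_\sigma\ll\rho^N$.
\end{proof}

\begin{lemm}\label{dual}
We have $D_\sigma\asymp D_{\bar\sigma}$ for all $\sigma$ above $\pi$.
\end{lemm}

\begin{proof}
For a subquotient $M$ of $V\otimes\Cp$, let $\vol M$ be the ratio of the norms induced on $\det M$ by
$|\cdot|_N$ and by $|\cdot|_0$. The matrices $E_{1j}$ identify $(\Lie A)_\sigma$ isometrically with
$\mathfrak t_\sigma^n$, so $\vol W_\sigma\asymp D_\sigma^n$.

Let $\psi$ be the Weil pairing of $A_0$. It pairs $V_{\bar\sigma}$ only with $V_\sigma$, and by
Proposition~\ref{ht} it identifies $W_{\bar\sigma}$ with the dual of $V_\sigma/W_\sigma$. Let
$b=na_{\bar\sigma}$ be their common dimension. As $T'$ has rank $na_\sigma$ at $\sigma$, the rank of
$T''$ there is $b$. So $\vol V_\sigma=\rho^{Nb}$ by \eqref{key}.

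The polarisation of $A_r$ has degree prime to $p$, so $T_r$ is self-dual for
$\psi(\xi^r\cdot,\cdot)$. On $V_{\bar\sigma}$, the norm $|\cdot|_r$ is therefore $\rho^r$ times the
$\psi$-dual of the norm $|\cdot|_r$ of $V_\sigma$, up to a factor at most $c$. Taking $r=0$ and $r=N$,
\[
\vol W_{\bar\sigma}\asymp\frac{\rho^{Nb}}{\vol(V_\sigma/W_\sigma)}=\vol W_\sigma .\qedhere
\]
\end{proof}

\begin{prop}\label{estimate}
Let $\|q^*\|$ be the norm of $q^*:\mathcal E_{x_N}\to\mathcal E_{x_0}$, and put
$c_2=\sum_{\tau\in\Sigma_i}\max(0,-w_\tau)$.
\begin{enumerate}
\item For all paths, $\|q^*\|\ll p^{c_2N\delta(x_0)}$. In particular $U_i$ is a bounded operator on
bounded pointwise sections.
\item Suppose $w_i\geq0$, and fix $\eps>0$. For paths with $\delta(x_N)\geq\eps$, we have
$\|q^*\|\ll p^{-Nw_i/e_i}$.
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{schur}, the map $q^*$ has norm at most $1$ on $\mathbb S_\sigma(\omega_\sigma)$, and norm
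$D_\sigma$ on $\det\omega_\sigma$. We have $D_\sigma=1$ unless $\sigma$ is above $\pi$. The nebentypus
contributes only roots of unity. For each $\tau\in\Sigma_i$, choose an extension $\sigma$ above $\pp_i$
and put $D_\tau=D_\sigma$. Lemma~\ref{dual} gives
\[
\|q^*\|\leq\prod_\sigma D_\sigma^{k_\sigma}\ll\prod_{\tau\in\Sigma_i}D_\tau^{w_\tau}.
\]
Now $1\geq D_\tau\geq p^{-\deg q}\geq p^{-N\delta(x_0)}$ by Proposition~\ref{decrease}. This proves the
first point, since $\delta$ is bounded. For the second, Lemmas~\ref{contract} and~\ref{dual} give one
$\tau$ with $D_\tau\ll\rho^N$, and the other factors are at most $1$.
\end{proof}

\section{Classicality}\label{classicality}

\begin{theo}\label{main}
Let $f$ be an overconvergent form of weight $\kappa$ and nebentypus $\chi$, with $U_if=\alpha_if$ for
all $i$. If
\[
e_i\bigl(\nu_i+v(\alpha_i)\bigr)<w_i\qquad\text{for all }i,
\]
then $f$ is classical.
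\end{theo}

We may assume $f\neq0$. Choose $\eps>0$ and put
\[
\Omega_i=\{x\in X^\an:\ \delta_j(x)<\eps\text{ for all }j>i\},\qquad 0\leq i\leq h.
\]
These sets are open, and $\Omega_h=X^\an$. By Proposition~\ref{decrease}, a path for any of the
correspondences which starts in $\Omega_i$ stays in $\Omega_i$. We take $\eps$ so small that $f$ is
defined and bounded on $\Omega_0$ and satisfies its eigenvalue equations there.

\begin{lemm}\label{positive}
Any non-zero overconvergent eigenform satisfies $\nu_i+v(\alpha_i)\geq0$. In particular, $w_i>0$ under
the hypothesis of the theorem.
\end{lemm}

\begin{proof}
On $\Omega_0$ we have $0<\|f\|<\infty$. By \eqref{sum} and Proposition~\ref{estimate}(1),
$|\alpha_i|^N\|f\|\ll p^{N(\nu_i+c_2\eps)}\|f\|$. Let $N\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{rema}\label{compare}
Theorem~\ref{main} implies the theorems of \cite[\S4, \S5.4 and \S6.3]{Bi}. The left-hand sides of the
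inequalities are the same, and so are the right-hand sides in type (C). Consider type (A). If $\pi_i$ is
unramified in $F$, the bound of \cite{Bi} takes the minima of $k_{a_i,\tau}$ and $l_{b_i,\tau}$
separately on each block of a partition of $\Sigma_i$, adds them, and keeps the smallest sum. This is at
most $w_i$. If $\pi_i$ ramifies in $F$, the bound of \cite{Bi} is
$\mu=\min_\tau\min(k_{a_i,\tau},l_{b_i,\tau})$. For $f\neq0$ that hypothesis forces $\mu>0$, by
Lemma~\ref{positive}, and then $\mu<2\mu\leq w_i$. A criterion of this uniform shape was anticipated in
\cite[\S5.4]{Bi}. In view of the general bounds of \cite{BP}, we claim no novelty for it.
\end{rema}

\subsection{Kassaei series, point by point}

\begin{prop}\label{step}
Under the hypothesis of the theorem, let $f$ be a bounded analytic section over $\Omega_{i-1}$ with
$U_jf=\alpha_jf$ for all $j\geq i$. Then $f$ extends to a bounded analytic section over $\Omega_i$
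satisfying the same equations.
\end{prop}

\begin{proof}
Put $\Phi=\alpha_i^{-1}U_i$ and $\theta=p^{\nu_i+v(\alpha_i)-w_i/e_i}<1$. By Lemma~\ref{positive} and
Proposition~\ref{estimate}(2), there is a constant $C$ such that
\begin{equation}\label{small}
|\alpha_ip^{\nu_i}|^{-N}\,\|q^*\|\leq C\theta^N
\qquad\text{for every path with }\delta_i(x_N)\geq\eps/2.
\end{equation}

\emph{Convergence.} Let $\varphi$ be the pointwise section over $\Omega_i$ equal to $f$ where
$\delta_i<\eps$, and to $0$ elsewhere. Then $\Phi\varphi-\varphi$ is bounded, and it vanishes where
$\delta_i<\eps$. By \eqref{sum} and \eqref{small},
\[
\|\Phi^{N+1}\varphi-\Phi^N\varphi\|=\|\Phi^N(\Phi\varphi-\varphi)\|
\leq C\theta^N\|\Phi\varphi-\varphi\|.
\]
So $\Phi^N\varphi$ converges uniformly to a bounded pointwise section $\tilde f$. It extends $f$ and
satisfies $\Phi\tilde f=\tilde f$. For $j>i$ we have $U_j\varphi=\alpha_j\varphi$, because $\mathcal C_j$
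preserves $\delta_i$. As $U_j$ is bounded and commutes with $\Phi$, also $U_j\tilde f=\alpha_j\tilde f$.

\emph{Analyticity.} Fix $x\in\Omega_i$ and $N\geq1$. The paths of length $N$ starting in $\Omega_i$ are
parametrised by a finite étale cover of $\Omega_i$. This cover is the union of the two open sets
$\{\delta_i(x_N)<\eps\}$ and $\{\delta_i(x_N)>\eps/2\}$. By Remark~\ref{split}, its restriction to some
neighbourhood $\mathcal W$ of $x$ is a disjoint union $Z_1\sqcup Z_2$ of finite étale covers, with $Z_1$
inside the first set and $Z_2$ inside the second.

Split the sum $\tilde f=\Phi^N\tilde f$ over $\mathcal W$ accordingly. The paths of $Z_1$ end where
$\tilde f=f$. Their contribution is the trace of an analytic section, so it is analytic. The contribution
of $Z_2$ has norm at most $C\theta^N\|\tilde f\|$, by \eqref{small}. Since $N$ is arbitrary, $\tilde f$ is
locally approximable. It is analytic by Proposition~\ref{approx}.
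\end{proof}

\subsection{End of the proof}

Applying Proposition~\ref{step} for $i=1,\dots,h$ extends $f$ to a bounded analytic section of
$\mathcal E$ over $X^\an$. View it as a bounded section of $\omega^\kappa$ over $(X')^\an$ which transforms
by $\chi$. Theorem~\ref{riemann}, applied in local bases of $\omega^\kappa$, extends it to
$(\overline X{}')^\an$. By uniqueness of the extension, it agrees with the given form near the
multiplicative locus, boundary included. Since $\overline X{}'$ is proper, it is algebraic by GAGA. This
proves Theorem~\ref{main}. \qed

\section{Appendix}

\subsection{The Hodge--Tate map}

We prove Proposition~\ref{ht}. The cartesian square below is a finite level version of the one used by
Fargues (\cite{Fa3}) and by Scholze and Weinstein (\cite{SW}) to describe the generic fibre of a
$p$-divisible group.

Let $G=\hat A$, over $O_{\Cp}$. Cartier duality identifies $\Hom(G,\hat{\mathbb G}_m)$ with
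$\Hom(T_pG,\Zp(1))$ (\cite[\S4]{Ta}). We obtain a functorial homomorphism of formal groups
\[
\beta:G\longrightarrow\TT=T_pG(-1)\otimes_{\Zp}\hat{\mathbb G}_m,
\]
which is bijective on torsion points. Let $\HT$ be its derivative. As $G$ is $p$-divisible, $T_pG$ is a
direct summand of $T_pA$, so norms may be computed in $\Lie\TT$. Clearly $|\HT(u)|\leq|u|$.

Now view $G$ and $\TT$ as open unit polydiscs over $\Cp$. On each of them, multiplication by $p^r$ is a
finite étale torsor under the $p^r$-torsion. A morphism of torsors is an isomorphism, so
\[
(p^r,\beta):G\xrightarrow{\ \sim\ }\{(y,z)\in G\times\TT:\ \beta(y)=p^rz\}.
\]
Suppose that $|\HT(u)|<p^{-1/(p-1)}$. For $r$ large, both components of
\[
t\longmapsto\bigl(\exp_G(tp^ru),\ \exp_{\TT}(t\HT(u))\bigr)
\]
converge on the disc $|t|\leq1$. They define an analytic map $\gamma$ from this disc to $G$, with
$\gamma(0)=0$ and $\gamma'(0)=u$. The coordinates of $\gamma$ are bounded by $1$, so $|u|\leq1$. By
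homogeneity, $|\HT(u)|\geq p^{-1/(p-1)}|u|\geq p^{-1}|u|$ for all $u$.

Finally, let $A$, its semi-abelian model and a polarisation be defined over a finite extension $K'$ of
$K$. If $u,u'\in\Lie A$ are $K'$-rational, the Weil pairing of $\HT(u)$ and $\HT(u')$ is an element of
$\Cp(-1)$ fixed by $\mathrm{Gal}(\overline K/K')$. The only such element is $0$ (\cite[\S3.3]{Ta}). So the
image of $\HT$ is isotropic. It has dimension $\dim A$, hence it is Lagrangian. \qed

\subsection{Locally approximable functions}

We prove Proposition~\ref{approx}. The question is local, so consider a locally approximable function
$\varphi$ on a connected regular affinoid $Y$. Such functions form a ring. By density of classical points,
the approximations of $\varphi$ near any $x\in Y$ converge to a value $\varphi(x)$ in the completed residue
field $\mathcal H(x)$. The approximating inequalities then hold at all points, and $|\varphi|$ is
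continuous. As in \cite{Xi}, we treat the closed unit polydisc $\DD$ first and then use Noether
normalisation.

We need two basic facts on the reduction map of an affinoid (\cite[\S2.4 and 2.5.2, 2.5.8, 2.5.13]{Be}).
The preimage of a closed point is open. And if $x\in\DD$ reduces to a closed point, then it also reduces to
a closed point in any affinoid neighbourhood of $x$ in $\DD$; both conditions say that $x$ is an interior
point.

\begin{lemm}\label{max}
If $Y=\DD$, then $|\varphi|$ attains its maximum at the Gauss point.
\end{lemm}

\begin{proof}
Let $M=\|\varphi\|$, which we may assume positive. Cover $\DD$ by the topological interiors of finitely
many affinoids $\mathcal U$, each carrying an analytic $s$ with $|\varphi-s|\leq M/2$. On $\mathcal U$ we
have $|s|\leq M$, with equality exactly where $|\varphi|=M$. By the maximum modulus principle,
$|\varphi|=M$ at some classical point $z_0$.

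For $0\leq r\leq1$, let $\zeta_r\in\DD$ be the supremum seminorm on the polydisc of centre $z_0$ and radius
$r$. This is a continuous path from $z_0$ to the Gauss point $\zeta_1$. The set
$I=\{r\in[0,1):|\varphi(\zeta_r)|=M\}$ is closed in $[0,1)$ and contains $0$.

It is also open. Let $r\in I$, and choose $(\mathcal U,s)$ with $\mathcal U$ a neighbourhood of $\zeta_r$.
Since $r<1$, the point $\zeta_r$ reduces to a closed point in $\DD$, hence in $\mathcal U$. The points of
$\mathcal U$ with the same reduction therefore form a neighbourhood of $\zeta_r$. Whether $|s|$ attains its
supremum at a point depends only on the reduction of that point. So $|\varphi|=M$ on this neighbourhood.

Thus $I=[0,1)$, and $|\varphi(\zeta_1)|=M$ by continuity.
\end{proof}

\begin{lemm}\label{disc}
If $Y=\DD$, then $\varphi$ is analytic.
\end{lemm}

\begin{proof}
Let $\varpi$ be a uniformiser of $K$ and $\widetilde K$ its residue field. The field $\mathcal H(\zeta_1)$
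has uniformiser $\varpi$, and its residue field is the field of rational functions over $\widetilde K$.
Assume $\|\varphi\|\leq1$. Write the reduction of $\varphi(\zeta_1)$ as $\widetilde Q/\widetilde P$ in lowest
terms, and lift to polynomials $P,Q$ over $O_K$.

By Lemma~\ref{max}, $\|P\varphi-Q\|\leq|\varpi|$. Hence $|Q|<1$ wherever $|P|<1$, so $\widetilde Q$ vanishes
at every geometric zero of $\widetilde P$. By the Nullstellensatz and coprimality, $\widetilde P$ is
constant. We may thus take $P=1$, and $\|\varphi-Q\|\leq|\varpi|$. Repeating the argument with
$\varpi^{-1}(\varphi-Q)$, and so on, shows that $\varphi$ is a uniform limit of polynomials.
\end{proof}

For general $Y$, Noether normalisation gives a finite surjection $Y\to\DD$, which is flat because $Y$ is
regular and connected. Define the trace of a pointwise function by summing over geometric fibres, with
multiplicities. By Remark~\ref{split}, the trace of a locally approximable function is locally approximable.
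So it is analytic, by Lemma~\ref{disc}.

Choose $s_1,\dots,s_r\in\mathcal O(Y)$ forming a basis over the fraction field of $\mathcal O(\DD)$, and let
$\Delta=\det(\Tr(s_js_k))$, which is non-zero. By Cramer's rule there is $s\in\Delta^{-1}\mathcal O(Y)$ with
$\Tr(s_js)=\Tr(s_j\varphi)$ for all $j$. Above a $\overline K$-point where $\Delta\neq0$, the fibre is
reduced and the $s_j$ form a basis of its functions. Hence $s=\varphi$ on $\{\Delta\neq0\}$. In particular $s$
is bounded there, so it extends to $Y$ by Theorem~\ref{riemann}. The continuous function $|\varphi-s|$
vanishes on a dense set, so $\varphi=s$. \qed

\end{document}
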